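\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\SS{\mathbb S}
\def\RR{\mathbf R}
\def\CC{\mathbf C}
\def\KK{\mathbf K}
\def\a{\alpha}
\def\aa{\boldsymbol{\alpha}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Loomis--Whitney inequalities on corank $1$ Carnot groups from one application of H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.0cm}

{\bf Abstract.} We give a short, self-contained proof of Zhang's Loomis--Whitney inequality on corank $1$ Carnot groups. The integrand is written as a geometric mean of explicit functions whose integrals can be computed exactly, and H\"older's inequality is applied once. The proof uses no entropy, Brascamp--Lieb inequality, induction or interpolation. The $L^{3/2} \to L^3$ bound for the Radon transform is obtained as a consequence instead of being assumed.

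\section{Introduction}

\subsection{Loomis--Whitney inequalities}

For $x \in \R^k$, $k \ge 2$, let $\hat{x}_j \in \R^{k-1}$ be $x$ with its $j$-th entry left out. In functional form, the {\it Loomis--Whitney inequality} \cite{LW49} says that
\begin{align}\label{LW}
\int_{\R^k} \prod_{j=1}^k f_j(\hat{x}_j)\,dx \le \prod_{j=1}^k \|f_j\|_{k-1}
\end{align}
whenever the $f_j$ are non-negative and measurable.

F\"assler and Pinamonti \cite{FP22} proved an analogue of \eqref{LW} on the Heisenberg groups, and Zhang \cite{Z24} extended it to all Carnot groups of corank $1$. More general projections on the Heisenberg groups are studied in \cite{HS24, H26}, and Reiter--Heisenberg groups in \cite{MZ26}. The purpose of this note is to prove the main theorem of \cite{Z24} using only H\"older's inequality, Tonelli's theorem and changes of variables.

\subsection{Corank $1$ Carnot groups}

Fix integers $d \ge 0$ and $n \ge 1$, and let $\aa = (\a_1,\ldots,\a_n)$ have positive entries. Throughout we write
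\[
N := d + 2n + 1.
\]
The group $\H(d,\aa)$ is $\R^{d+2n} \times \R = \R^N$, with Lebesgue measure and the product
\[
(x,t)\cdot(x',t') = \Big(x + x',\, t + t' + \frac12 \sum_{i=1}^n \a_i (x_{d+2i-1}x'_{d+2i} - x_{d+2i}x'_{d+2i-1})\Big).
\]
Up to isomorphism these are all the corank $1$ Carnot groups, and $\H(0,1)$ is the first Heisenberg group $\H^1$. The group law enters only through the {\it projections} $\pi_j : \R^N \to \R^{N-1}$ along the left cosets of the coordinate axes:
\begin{align*}
\pi_j(x,t) &= (\hat{x}_j, t), && 1 \le j \le d, \\
\pi_{d+2i-1}(x,t) &= \Big(\hat{x}_{d+2i-1},\, t + \frac{\a_i}{2} x_{d+2i-1}x_{d+2i}\Big), && 1 \le i \le n,\\
\pi_{d+2i}(x,t) &= \Big(\hat{x}_{d+2i},\, t - \frac{\a_i}{2} x_{d+2i-1}x_{d+2i}\Big), && 1 \le i \le n.
\end{align*}
Each $\pi_j$ is a shear in $t$ followed by a coordinate projection, so preimages of null sets are null. The letter $\pi$ without a subscript is the usual number.

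\subsection{Main result}

The {\it Radon transform} $\RR f(\sigma,s)$ of a function $f$ on $\R^2$ is its integral over the line $\{z : \langle z,\sigma\rangle = s\}$. We write $\|\RR\|_{\frac32 \to 3}$ for the norm of $\RR : L^{3/2}(\R^2) \to L^3(\SS^1 \times \R)$, where $\SS^1$ carries arc length as in \cite{FP22}. Put
\[
p_j := N \quad (1 \le j \le d), \qquad p_j := \frac{nN}{n+1} \quad (d < j \le d+2n).
\]

\begin{theorem}\label{t1}
All non-negative measurable functions $f_1,\ldots,f_{d+2n}$ on $\R^{d+2n}$ satisfy
\begin{align}\label{main}
\int_{\H(d,\aa)} \prod_{j=1}^{d+2n} f_j(\pi_j(x,t))\,dxdt \le \KK(d,\aa) \prod_{j=1}^{d+2n} \|f_j\|_{p_j},
\end{align}
where
\[
\KK(d,\aa) := \prod_{i=1}^n \Big(\frac{\pi^2}{2\a_i}\Big)^{\frac{1}{nN}}.
\]
Moreover, $\|\RR\|_{\frac32\to3} = \pi^{2/3}$. In particular, \eqref{main} holds with the finite constant
\[
\CC(d,\aa) := \frac{\|\RR\|_{\frac32\to3}^{3/N}}{\big(\prod_{i=1}^n \a_i\big)^{\frac{1}{nN}}} = 2^{\frac1N}\, \KK(d,\aa).
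\]
\end{theorem}

The last assertion is the main theorem of \cite{Z24}. The proof there passes to entropy by the duality of \cite{CC09}, and then combines the inequality on $\H^1$, the geometric Brascamp--Lieb inequality and the nonlinear Brascamp--Lieb inequality of \cite{BBBCF20}. A separate argument for products handles $d \ge 1$. The entropy method is also used in \cite{MZ26}. For $d = 0$, the proofs in \cite{FP22, HS24} proceed by induction on the dimension and interpolation. All four papers take as an input the endpoint bound for the Radon transform, which Oberlin and Stein \cite{OS82} proved by Fourier analysis and complex interpolation. The more general inequalities on Heisenberg groups in \cite{H26} rest on the method of refinements.

\begin{remark}
The value of $\|\RR\|_{\frac32\to3}$ is not new: it follows from work of Christ \cite{C14} and Drouot \cite{D14}, which we do not use. The factor $2^{1/N}$ appears only because $\SS^1 \times \R$ lists every line twice. The contribution of this note is the proof.
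\end{remark}

\subsection{Idea of the proof}

Normalize $\|f_j\|_{p_j} = 1$ and put $G_j = f_j^{p_j} \circ \pi_j$. On $\H^1$ the integrand in \eqref{main} equals
\[
(G_1G_2)^{\frac23} = \Big(\frac{G_1G_2}{\sqrt W} \cdot \frac{G_1G_2}{\sqrt W} \cdot W\Big)^{\frac13}
\]
for any positive weight $W$. Each point cuts the fibre of $\pi_2$ through it into two half-lines, and we let $W$ be the product of the integrals of $G_1$ over them. Whatever $f_1$ and $f_2$ are, the three factors then have integrals $\pi$, $\pi$ and $\frac12$, and H\"older's inequality finishes the proof. On a larger group, each further coordinate contributes one more factor, of integral $1$.

Several ingredients have earlier sources. Proving multilinear inequalities by factorization, and in particular proving \eqref{LW} by a telescoping product of marginals, is the method of Carbery, H\"anninen and Valdimarsson \cite{CHV18}. Treating one non-commuting pair of coordinates at a time and then averaging over the pairs comes from \cite{FP22}. For the background of the weight $W$, see Remark \ref{rW}.

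\subsection{Structure of the paper}

Section \ref{s2} computes two integrals involving $W$, and Section \ref{s3} proves Theorem \ref{t1}. Section \ref{s4}, which the proof does not need, records two by-products.

\section{Preliminaries}\label{s2}

We need one lemma.

\begin{lemma}\label{lW}
Let $\a > 0$, and let $g : \R^2 \to (0,+\infty)$ be a Borel function with $A := \int g < +\infty$. On $\R^3$ define $G(u,v,\tau) := g(v,\tau + \a uv)$ and
\begin{align}\label{defW}
W(u,v,\tau) := \int_{-\infty}^v G(u,s,\tau)\,ds \cdot \int_v^{+\infty} G(u,s',\tau)\,ds'.
\end{align}
Then
\begin{align}\label{twoint}
\int_{\R^3} W = \frac{A^2}{2\a}, \qquad \mbox{and} \qquad \int_\R \frac{G}{\sqrt W}\,dv = \pi \quad \mbox{for almost every } (u,\tau).
\end{align}
\end{lemma}

\begin{proof}
A pair $(s,s')$ contributes to \eqref{defW} when $s < v < s'$. Integrating first in $v$ therefore gives
\[
\int_{\R^3} W = \iint_{s<s'} \Big( \iint_{\R^2} g(s,\tau + \a us)\, g(s',\tau + \a us')\,(s'-s)\,du\,d\tau \Big) ds\,ds'.
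\]
In the inner integral substitute $r = \tau + \a us$ and $r' = \tau + \a us'$, so that $dr\,dr' = \a(s'-s)\,du\,d\tau$. By symmetry,
\[
\int_{\R^3} W = \frac1\a \iint_{s<s'} \iint_{\R^2} g(s,r)\,g(s',r')\,dr\,dr'\,ds\,ds' = \frac{A^2}{2\a}.
\]

In particular $W$ is finite almost everywhere. Both factors in \eqref{defW} are positive, so their sum $M := \int_\R G(u,s,\tau)\,ds$ is finite for almost every $(u,\tau)$. Fix such a point and call the first factor $U(v)$. Then $U$ is an increasing, absolutely continuous bijection from $\R$ onto $(0,M)$, with $U' = G$ almost everywhere, and $W = U(M-U)$. Hence
\[
\int_\R \frac{G}{\sqrt W}\,dv = \int_0^M \frac{dU}{\sqrt{U(M-U)}} = \pi. \qedhere
\]
\end{proof}

\begin{remark}\label{rW}
The first substitution describes a line by two of its points. This is the planar Blaschke--Petkantschin formula, and formulas of this kind were used for $k$-plane transforms by Drury \cite{D84} and Christ \cite{C84}. On a single line, the second identity in \eqref{twoint} and H\"older's inequality give
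\[
\Big(\int G^{\frac23}\Big)^3 \le \frac{\pi^2}{2} \iint G(s)G(s')|s-s'|\,ds\,ds',
\]
a one-dimensional case of the sharp reversed Hardy--Littlewood--Sobolev inequality of Beckner \cite{B15} and Dou and Zhu \cite{DZ15}. That inequality suggested the choice of $W$.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Proof of the inequality}\label{ss31}

We may assume that $0 < \|f_j\|_{p_j} < +\infty$ for all $j$, since otherwise \eqref{main} is trivial. After a change on a null set, each $f_j$ is finite and Borel. By adding $\epsilon e^{-|\cdot|^2}$ and letting $\epsilon \to 0^+$ at the end, we may also assume that $f_j > 0$. Finally we normalize $\|f_j\|_{p_j} = 1$. Thus $g_j := f_j^{p_j}$ is a positive probability density, and with $G_j := g_j \circ \pi_j$ the definition of $p_j$ gives
\begin{align}\label{mean}
\prod_{j=1}^{d+2n} f_j \circ \pi_j = \prod_{i=1}^n \Phi_i^{\frac{1}{nN}}, \qquad \mbox{where} \quad \Phi_i := G_{d+2i-1}\,G_{d+2i} \prod_{j=1}^{d+2n} G_j.
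\end{align}
We will split each $\Phi_i$ into $N$ factors with known integrals.

Fix $i$, and put $a = d+2i-1$, $b = d+2i$ and $m = N-3$. Let $u = x_a$, $v = x_b$ and $\tau = t - \frac{\a_i}{2}uv$, and list the other entries of $x$ as $y = (y_1,\ldots,y_m) = (x_{j_1},\ldots,x_{j_m})$. (If $m = 0$, there is no variable $y$.) The change of variables $(x,t) \mapsto (y,u,v,\tau)$ preserves measure, and up to the order of the arguments
\[
G_a = g_a(y,v,\tau + \a_i uv), \qquad G_b = g_b(y,u,\tau).
\]

For $0 \le k \le m$, let $A_k(y_1,\ldots,y_k)$ be the integral of $g_a$ over all its arguments except $y_1,\ldots,y_k$. These marginals are positive and almost everywhere finite, with $A_0 = 1$ and $\int A_k\,dy_k = A_{k-1}$. Define $W(y,u,v,\tau)$ by \eqref{defW} with $G = G_a(y,\cdot)$. For almost every $y$, Lemma \ref{lW} applies with $\a = \a_i$ and $A = A_m(y)$. Since $W$ cancels and the $A_k$ telescope, we have almost everywhere
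\begin{align}\label{fact}
\Phi_i = \frac{G_aG_b}{\sqrt W} \cdot \frac{G_aG_b}{\sqrt W} \cdot \frac{W}{A_m} \cdot \prod_{k=1}^m \Big( G_{j_k} \frac{A_k}{A_{k-1}} \Big).
\end{align}

We now integrate each factor. As $G_b$ does not depend on $v$, Lemma \ref{lW} gives
\[
\int_{\R^N} \frac{G_aG_b}{\sqrt W} = \pi \int g_b = \pi, \qquad \int_{\R^N} \frac{W}{A_m} = \int \frac{A_m(y)}{2\a_i}\,dy = \frac{1}{2\a_i}.
\]
For the remaining factors we use the original coordinates. Integrating first in $t$ removes the shear in $\pi_{j_k}$, and with it the dependence of $G_{j_k}$ on $y_k = x_{j_k}$. Hence
\[
\int_{\R^N} G_{j_k} \frac{A_k}{A_{k-1}} = \int \Big( \int_\R g_{j_k}(\hat{x}_{j_k},t)\,dt \Big) \Big( \int_\R \frac{A_k}{A_{k-1}}\,dy_k \Big) d\hat{x}_{j_k} = \int g_{j_k} = 1.
\]

So $\Phi_i$ is a product of $m + 3 = N$ non-negative functions whose integrals multiply to $\pi^2/(2\a_i)$. By \eqref{mean}, the integrand in \eqref{main} is the geometric mean of the $nN$ functions obtained for $i = 1,\ldots,n$. H\"older's inequality bounds its integral by the geometric mean of their integrals, which is $\KK(d,\aa)$. This proves \eqref{main}.

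\subsection{The norm of the Radon transform}

The function $\varphi(z) := (1+|z|^2)^{-1}$ on $\R^2$ has $\int \varphi^{3/2} = 2\pi$ and $\RR\varphi(\sigma,s) = \pi(1+s^2)^{-1/2}$. Therefore
\[
\|\RR\|_{\frac32\to3}^3 \ge \frac{\|\RR\varphi\|_3^3}{\|\varphi\|_{3/2}^3} = \frac{4\pi^4}{4\pi^2} = \pi^2.
\]
This already shows that $\KK(d,\aa) \le \CC(d,\aa)$.

For the upper bound it is enough to consider $f \ge 0$. Put $Tf(u,\tau) := \int_\R f(v,\tau + uv)\,dv$. On $\H^1$, inequality \eqref{main} reads
\[
\int_{\R^2} (Tf_1) f_2 \le \Big(\frac{\pi^2}{2}\Big)^{\frac13} \|f_1\|_{3/2}\|f_2\|_{3/2},
\]
so $\|Tf\|_3^3 \le \frac{\pi^2}{2}\|f\|_{3/2}^3$ by duality. As in \cite[Section 2]{FP22}, parametrize the half of $\SS^1 \times \R$ on which $\sigma_2 > 0$ by
\[
\sigma = \frac{(-u,1)}{\sqrt{1+u^2}}, \qquad s = \frac{\tau}{\sqrt{1+u^2}}.
\]
Then $\RR f(\sigma,s) = \sqrt{1+u^2}\;Tf(u,\tau)$ and $d\sigma\,ds = (1+u^2)^{-3/2}du\,d\tau$. Since $\RR f(-\sigma,-s) = \RR f(\sigma,s)$, we conclude that
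\[
\|\RR f\|_3^3 = 2\|Tf\|_3^3 \le \pi^2 \|f\|_{3/2}^3.
\]
The proof of Theorem \ref{t1} is complete. \qed

\section{Applications and generalizations}\label{s4}

\subsection{Extreme points of the Newton polytope}

Applying H\"older's inequality to \eqref{fact} for a single $i$, after the same reductions as in Subsection \ref{ss31}, gives the following.

\begin{corollary}
Let $1 \le i \le n$, $a = d+2i-1$ and $b = d+2i$. All non-negative measurable functions $f_1,\ldots,f_{d+2n}$ on $\R^{d+2n}$ satisfy
\[
\int_{\H(d,\aa)} \prod_{j=1}^{d+2n} f_j(\pi_j(x,t))\,dxdt \le \Big(\frac{\pi^2}{2\a_i}\Big)^{\frac1N} \|f_a\|_{\frac N2}\, \|f_b\|_{\frac N2} \prod_{j \ne a,b} \|f_j\|_N.
\]
\end{corollary}

These exponents correspond to the extreme points of the Newton polytope of \cite{S11}, which the argument of \cite{Z24} does not reach. On the Heisenberg groups the estimates appear, with an unspecified constant, in \cite[Section 3]{FP22}.

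\subsection{Sharpness for $n = 1$}

\begin{proposition}
If $n = 1$, the constant $\KK(d,\aa)$ in \eqref{main} is optimal for every $d \ge 0$.
\end{proposition}

\begin{proof}
Rescaling $t$, we may take $\a_1 = 1$. We use the coordinates $(y,u,v,\tau)$ of Subsection \ref{ss31}, where now $m = d$ and $N = d+3$. Since $T\varphi = \pi\varphi^{1/2}$, the function $\Psi := \varphi(v,\tau+uv)\,\varphi(u,\tau)$ has integral $2\pi^2$ over $\R^3$. Regard $\Psi$ as a function of $(u,v,t)$, and choose
\[
f_j = \chi_{[0,1]^{d-1}} \otimes \Psi^{\frac1N} \quad (1 \le j \le d), \qquad f_{d+1} = f_{d+2} = \chi_{[0,1]^d} \otimes \varphi^{\frac3N}.
\]
The integrand in \eqref{main} is $\chi_{[0,1]^d} \otimes \Psi$, so the left-hand side is $2\pi^2$. The right-hand side is $(\pi^2/2)^{1/N}(2\pi^2)^{d/N}(2\pi)^{4/N} = 2\pi^2$ as well.
\end{proof}

We make no claim that $\KK(d,\aa)$ is optimal when $n \ge 2$.

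\end{document}
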